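\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\OK}{\mathcal O_{\mathbb K}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{{\boldsymbol X}}
\newcommand{\Y}{{\boldsymbol Y}}
\newcommand{\bZ}{{\boldsymbol Z}}
\newcommand{\bU}{{\boldsymbol U}}
\newcommand{\bV}{{\boldsymbol V}}
\newcommand{\bx}{{\boldsymbol \xi}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
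\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}

\title[Measures for values of $E$-functions]{Algebraic independence measures for values of $E$-functions: the dependence on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $E$-functions of transcendence degree $t$ that satisfy a differential system, and an integer polynomial $P$, of degree $d$ and height $H$, in their values at a regular algebraic point. If $P$ does not vanish there, the measure of Adamczewski and Faverjon reads
$\log|P|\geq -Cd^t\log H-\exp(Cd^{2t}\log(d+1))$.
We replace $d^{2t}$ by $d^t$. In the Lindemann--Weierstrass case, where $d^t$ was the best known, we obtain $d^{t/2}$. When $P$ involves only a subfamily of the values, of transcendence degree $r$, we also lower the factor $d^t$ in front of $\log H$ to the optimal $d^r$, with a second term of the same shape.
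\end{abstract}

\maketitle

\section{Introduction}

The theory of $E$-functions has been quantitative from the start. Siegel~\cite{Si29} deduced the algebraic independence of $J_0(\alpha)$ and $J_0'(\alpha)$ from a lower bound for polynomials in these two numbers, and Lang~\cite{La62} carried this bound over to general differential systems. Our setting is the following.

\begin{itemize}
\item[(S)] \emph{The $E$-functions $f_1,\ldots,f_m$ form a solution of
\[
Y'(z)=A(z)Y(z),\qquad A\in\mathcal M_m(\Qb(z)),
\]
the number $\alpha\in\Qb^\times$ is not a pole of $A$, and $t:={\rm tr.deg}_{\Qb(z)}(f_1,\ldots,f_m)$.}
\end{itemize}

By the Siegel--Shidlovskii theorem~\cite{Sh}, $t$ is also the transcendence degree of the values $f_1(\alpha),\ldots,f_m(\alpha)$.

To compare lower bounds, let us say that $\bx\in\C^s$ has a \emph{measure of type $(u,v)$} if there is a real number $C>0$ with the following property. For all integers $d,H\geq1$ and all $P\in\Z[X_1,\ldots,X_s]$ of degree at most $d$ and height at most $H$, either $P(\bx)=0$ or
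\begin{equation}\label{eq:type}
\log|P(\bx)|\geq -Cd^{u}\log H-\exp\bigl(Cd^{v}\log(d+1)\bigr).
\end{equation}
The exponent $u$ governs very large heights. The exponent $v$ tells how large $H$ must be for the first term to dominate, and it governs all smaller heights. Earlier work falls into three groups.

\begin{itemize}
\item[(i)] \emph{General systems.} For algebraically independent functions, Lang obtained $u=m$, with an unspecified function of $d$ as second term. After work of Galochkin~\cite{Ga68}, Nesterenko~\cite{Ne77} proved a measure of type $(m,2m)$ in 1977. Adamczewski and Faverjon~\cite[Thm.~1.1]{AF26} (see also \cite{AF25}) recently removed the assumption of independence. They prove $u=t$ under~(S), and they state without proof that their measure has type $(t,2t)$.

\item[(ii)] \emph{The exponential function.} For $(e^{\alpha_1},\ldots,e^{\alpha_t})$, with $\alpha_1,\ldots,\alpha_t$ algebraic and linearly independent over $\Q$, the exponent $u=t$ is due to Mahler~\cite{Ma32}. Ably~\cite{Ab94} reached type $(t,t)$ in 1994. Sert~\cite{Se99} and Roy~\cite{Ro13} gave explicit measures of this type.

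\item[(iii)] \emph{Subfamilies.} When only some of the values occur in $P$, the exponent of $H$ should depend on these values alone. Chudnovsky~\cite{Ch84} announced such a result for linear forms in the rational case, but his zero estimate had a gap. His method was completed by Zudilin~\cite{Zu95} under assumptions of algebraic independence, and by Fischler and Rivoal~\cite{FR} for the irrationality exponent of a single value.
\end{itemize}

\subsection{The dependence on the degree}

Our first result halves the second exponent in~(i).

\begin{thm}\label{thm:full}
Under {\rm (S)}, the point $(f_1(\alpha),\ldots,f_m(\alpha))$ has a measure of type $(t,t)$.
\end{thm}

A polynomial in a subfamily is a polynomial in the whole family, so this sharpens \cite[Thm.~1.1]{AF26} whenever $t\geq 1$. To our knowledge it is new even for $(J_0(1),J_0'(1))$. It gives all $E$-functions the bound that was known for the exponential function. For the latter we can halve the exponent once more.

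\begin{thm}\label{thm:LW}
Let $\alpha_1,\ldots,\alpha_t$ be algebraic numbers that are linearly independent over $\Q$. Then $(e^{\alpha_1},\ldots,e^{\alpha_t})$ has a measure of type $(t,t/2)$.
\end{thm}

\subsection{Subfamilies and arbitrary values of $E$-functions}

Assume (S), let $1\leq s\leq m$, and set
\[
\bx:=(f_1(\alpha),\ldots,f_s(\alpha)),\qquad r:={\rm tr.deg}_{\Q}\,\Q(\bx).
\]
Let $a(z)$ be the $s\times m$ matrix defined near $\alpha$ by $a'=-aA$ and $a(\alpha)=({\rm I}_s\,|\,0)$. Let $g$ be the transcendence degree over $\Qb(z)$ of the ratios of its maximal minors. These minors define a point of a Grassmannian, so $0\leq g\leq s(m-s)$. Set
\[
\tau:=\max\{t,r+g\}.
\]

\begin{thm}\label{thm:sub}
With this notation, the following holds.
\begin{itemize}
\item[\rm (a)] The point $\bx$ has a measure of type $(r,\tau)$.
\item[\rm (b)] Assume that $\alpha$ and the coefficients of $A,f_1,\ldots,f_m$ are rational. Let $h(d)$ be the dimension of the $\Q$-vector space spanned by the monomials of degree at most $d$ in $\bx$. For every $\epsilon>0$ there is a real number $C_\epsilon$ such that
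\[
\log|P(\bx)|\geq-\bigl((1+\epsilon)h(d)-1\bigr)\log H-\exp\bigl(C_\epsilon d^{\tau}\log(d+1)\bigr)
\]
for all $d,H\geq1$ and all $P\in\Z[X_1,\ldots,X_s]$ of degree at most $d$ and height at most $H$ with $P(\bx)\neq0$.
\end{itemize}
\end{thm}

For $s=m$ we have $g=0$ and $r=t$, so Theorem~\ref{thm:full} is a case of~(a). By the pigeonhole principle, the exponent $r$ in~(a) cannot be lowered, and $1+\epsilon$ in~(b) cannot be replaced by a number smaller than $1$.

\begin{coro}\label{coro:values}
\leavevmode
\begin{itemize}
\item[\rm (a)] Any finite family of values of $E$-functions at algebraic points has a measure of type $(r,v)$ for some $v$, where $r$ is its transcendence degree.
\item[\rm (b)] If the minimal differential equation of an $E$-function $f$ has order $m$, then every transcendental value of $f$ at an algebraic point has a measure of type $(1,m)$.
\end{itemize}
\end{coro}

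For example, $J_0(\alpha)$ has type $(1,2)$, where (i) gives $(2,4)$. Part~(b) is a uniform version of the assertion, conjectured in~\cite{AF25}, that these values are $S$-numbers in Mahler's classification.

These results fall short of what one expects in two respects. First, the second term in \eqref{eq:type} should be polynomial in $d$, ideally $Cd^{r+1}$. We do not prove this, and the ideal bound seems to be open even for the number $e$. Second, we obtain the sharp constant of Theorem~\ref{thm:sub}(b) only over $\Q$. Its extension to all number fields would contain Roth's theorem.

\subsection{Organization of the paper}

Section~\ref{sec:method} describes the method and proves the Diophantine criterion on which all our theorems rest. Theorems~\ref{thm:full} and~\ref{thm:sub} and Corollary~\ref{coro:values} are proved in Section~\ref{sec:systems}, and Theorem~\ref{thm:LW} in Section~\ref{sec:exp}. Appendix~\ref{app} contains a local estimate for differential systems.

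\subsection{Notation and definitions}

Number fields are subfields of $\C$, and $\OK$ is the ring of integers of $\K$. The house of an algebraic number is the largest modulus of its conjugates. The \emph{height} $H(Q)$ of a polynomial or vector $Q$ is the largest house of its coefficients, and $\|Q\|$ is the sum of these houses. A subscript $L$ denotes the homogeneous part of degree $L$, and a subscript $\leq N$ the part of degree at most $N$. The variable $z$ is not counted in these degrees.

As in~\cite{AF26}, an $E$-function is a series $f\in\Qb[[z]]$ that satisfies a linear differential equation over $\Qb(z)$, and for which the house of $f^{(j)}(0)$ and the common denominator of $f(0),\ldots,f^{(j)}(0)$ grow at most geometrically with $j$.

We shall use twice the following consequence of $j!\geq(j/e)^j$:
\begin{equation}\label{eq:tail}
\sum_{j\geq T}\frac{y^jj^k}{j!}\leq 2\,T^k\Bigl(\frac{ey}{T}\Bigr)^T\qquad(y\geq1,\ T\geq\max\{k,6y\}).
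\end{equation}

\section{The method}\label{sec:method}

The first two subsections only compare orders of magnitude. They are not used in the proofs.

\subsection{The classical construction}

Let $h\asymp d^t$ be the number of independent monomials in play. Siegel's lemma provides one combination of them, with polynomial coefficients of degree $n$, that vanishes at $0$ to order $T$. Shidlovskii's lemma is applied with $T\geq(h-1)n$, so only a proportion $1/h$ of the unknowns remains free. The equations have logarithmic height about $T\log d$, and the solution about $hT\log d$. The latter must be small compared with $n\log n$. This forces $\log T\gg h^2\log d$, which explains the exponent $2t$.

\subsection{The new construction}

We do not solve the equations. We place them in a determinant, together with $k$ derivatives at $\alpha$ and $k$ copies of the multiples of $P$. The analytic gain is $kT\log T$. The equations at $0$ cost $T^2\log d$, and the derivatives at $\alpha$ cost about $hk^2\log T$. With $k\asymp T/h$, the condition becomes $\log T\gg h\log d$.

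For the exponential function, expanding in powers of $z-\alpha$ brings the last cost down to $hk^2\log d$. We may then take $k\asymp T/\sqrt h$, and the condition becomes $\log T\gg\sqrt h\log d$.

Several ingredients are borrowed. Interpolation determinants are due to Laurent~\cite{Lau}. Sert~\cite{Se99} applied them to the Lindemann--Weierstrass theorem, and Bertrand~\cite{Ber12} to the Siegel--Shidlovskii theorem, with a separate proof for trivial monodromy. We follow~\cite{AF26} in keeping relations inside the matrix instead of eliminating them. Subfamilies are handled by a variant of the graded Pad\'e approximants of \cite{Ch84,Zu95,FR}, with a dimension count of the kind used by Steinmetz~\cite{St86}. The multiplicity estimate rests on Fuchs' relation, as in the work of Bertrand and Beukers~\cite{BB85}.

\subsection{A Diophantine criterion}\label{sec:criterion}

Let $\K$ be a number field of degree $D$, let $\bx\in\C^s$, and let $\fp\subset\K[\X]=\K[X_1,\ldots,X_s]$ be the ideal of polynomials that vanish at $\bx$. Set
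\[
h(N):=\dim_\K\K[\X]_{\leq N}/\fp_{\leq N}.
\]
Let $P\in\OK[\X]$ have degree at most $d$ and height at most $H$, with $P(\bx)\neq0$. Given integers $N\geq d$ and $k\geq1$, put
\[
\eta:=h(N-d),\qquad \kappa:=h(N)-\eta.
\]

Let $\cJ_0$ be a $\K$-vector space with a given finite basis, and let $\cJ_1:=(\K[\X]_{\leq N})^k$, with its monomial basis. Let $\nu$ be the dimension of $\cJ_0\oplus\cJ_1$. We write the elements of this space as $(F;G_0,\ldots,G_{k-1})$. For $G\in\K[\X]_{\leq N}$, we denote by $G^{[l]}$ the element with $G_l=G$ and all other components zero.

\begin{prop}\label{prop:criterion}
Consider two finite sets of elements of $\cJ_0\oplus\cJ_1$ with coordinates in $\OK$, called relation vectors and Pad\'e vectors. Let $B,B_0,B_1\geq1$, $\omega\geq0$, $\varepsilon>0$, and let $R\in\K[\X]_{\leq N}$ with $R(\bx)\neq0$. Assume the following.
\begin{itemize}
\item[\rm (a)] Each relation vector has height at most $B$ and lies in $\cJ_0$ or in $\cJ_1$. Those in $\cJ_0$ span a subspace of codimension at most $\omega$ in $\cJ_0$. Those in $\cJ_1$ span $(\fp_{\leq N})^k$.
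\item[\rm (b)] The components of a Pad\'e vector in $\cJ_0$ and $\cJ_1$ have heights at most $B_0$ and $B_1$, respectively.
\item[\rm (c)] There are complex linear forms $\psi_l=G_l(\bx)-\phi_l(F)$, $0\leq l<k$, of modulus at most $\varepsilon B_1$ at all relation vectors and Pad\'e vectors.
\item[\rm (d)] The vectors $R^{[0]},\ldots,R^{[k-1]}$ belong to the space $\mathcal S$ spanned by the relation vectors, the Pad\'e vectors and $(P\,\K[\X]_{\leq N-d})^k$.
\end{itemize}
Then, with $\theta:=\max\{1,|\xi_1|,\ldots,|\xi_s|\}$,
\begin{multline*}
\min\Bigl\{\log\frac1\varepsilon,\ \log\frac{H}{|P(\bx)|}\Bigr\}\leq
N\log\theta+\log\frac{\|R\|}{|R(\bx)|}\\
+D\Bigl(\eta\log H+\kappa\log B_1+\Bigl(\frac\omega k+1\Bigr)\log B_0+\frac\nu k\log(\nu B)\Bigr).
\end{multline*}
\end{prop}

\begin{proof}
Choose monomials $M_1,\ldots,M_\eta$ of degree at most $N-d$ that are linearly independent modulo $\fp$. Since $P(\bx)\neq0$, so are the products $M_iP$. Following~\cite{AF26}, we call the $\eta k$ vectors $(M_iP)^{[l]}$ \emph{putative}. Build a basis of $\mathcal S$ by taking a maximal independent set of relation vectors, then all the putative vectors, and finally some Pad\'e vectors. Write these vectors as the columns of a matrix, and let $\Delta\in\OK$ be a non-zero maximal minor.

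The coordinates $x_i$ that index the rows of $\Delta$ form a basis of the dual of $\mathcal S$. Hence $\psi_l=\sum_i\gamma_{l,i}x_i$ on $\mathcal S$, with $\gamma_{l,i}\in\C$. By~(d) and multilinearity,
\[
R(\bx)^k=\det\bigl(\psi_l(R^{[j]})\bigr)_{l,j}
=\sum_{i_0,\ldots,i_{k-1}}\det(\gamma_{l,i_j})_{l,j}\prod_{j=0}^{k-1}x_{i_j}(R^{[j]}).
\]
So there are distinct rows $i_0,\ldots,i_{k-1}$ of $\Delta$, all belonging to $\cJ_1$, for which
\[
|\det(\gamma_{l,i_j})|\geq\bigl(|R(\bx)|/\|R\|\bigr)^k.
\]
For each $l$, replace the row $i_l$ by the values of $\psi_l$ on the columns. The new determinant is $\Delta'=\det(\gamma_{l,i_j})\Delta$. We still count the new rows as rows of $\cJ_1$.

A non-zero term in the expansion of $\Delta$ or $\Delta'$ matches rows with columns. The putative columns and the relation columns from $\cJ_1$ number $\dim\cJ_1-\kappa k$, and they must be matched with rows of $\cJ_1$. At most $\kappa k$ rows of $\cJ_1$ are thus left for the other columns. Likewise, all but at most $k$ of the relation columns from $\cJ_0$ must be matched with rows of $\cJ_0$. At most $\omega+k$ rows of $\cJ_0$ are thus left for the Pad\'e columns.

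Set
\[
\Pi:=(\nu B)^\nu B_0^{\omega+k}B_1^{\kappa k}H^{\eta k},\qquad
\varepsilon':=\max\{\varepsilon,\ \theta^N|P(\bx)|/H\}.
\]
The preceding count shows that the house of $\Delta$ is at most $\Pi$. The entries of a new row are zero in the relation columns from $\cJ_1$, at most $\varepsilon'H$ in the putative columns, and at most $\varepsilon'B_1$ in the others. Hence $|\Delta'|\leq(\varepsilon')^k\Pi$. Since the norm of $\Delta$ is a non-zero integer,
\[
1\leq|\Delta|\,\Pi^{D-1}\leq\Bigl(\frac{\varepsilon'\|R\|}{|R(\bx)|}\Bigr)^k\Pi^D.
\]
The result follows on taking logarithms.
\end{proof}

\section{Applying the method to a differential system}\label{sec:systems}

\subsection{Notation}\label{sec:notation}

Assume (S). After replacing $z$ by $\alpha z$, we have $\alpha=1$. Let $\K$ be a number field of degree $D$ that contains the coefficients of $A$ and of $f:={}^{\rm t}(f_1,\ldots,f_m)$. We use the notation of Section~\ref{sec:criterion} for $\bx=(f_1(1),\ldots,f_s(1))$.

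The system $a'=-aA$ for row vectors induces a system $y'=A_jy$ on $\bigwedge^j\K^m$. The entries of $A_j$ are $\Z$-linear combinations of those of $A$. Let $\Gamma(z)$ be the matrix of the contraction
\[
a_1\wedge\cdots\wedge a_s\longmapsto\sum_{i=1}^s(-1)^{i-1}\bigl(a_if(z)\bigr)\,a_1\wedge\cdots\wedge\widehat{a_i}\wedge\cdots\wedge a_s.
\]
Its entries are $0$ or $\pm f_j$. If $a'=-aA$, then $af$ is constant. Hence $\Gamma$ maps solutions to solutions, that is,
\begin{equation}\label{eq:Gamma}
\Gamma'+\Gamma A_s=A_{s-1}\Gamma.
\end{equation}
Let $\mathbf e_1,\ldots,\mathbf e_m$ be the standard basis of $\K^m$. Let $p(z)$ be the solution of $y'=A_sy$ with $p(1)=\mathbf e_1\wedge\cdots\wedge\mathbf e_s$. Its coordinates lie in $\K[[z-1]]$, and they are the minors used to define $g$.

Let $\bU$ and $\bV$ be the vectors of coordinate functions on $\bigwedge^s\K^m$ and $\bigwedge^{s-1}\K^m$. We extend $d/dz$ to a derivation $\nabla$ on polynomials in $\bU,\bV$ by
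\[
\nabla\bU:=A_s\bU,\qquad\nabla\bV:=A_{s-1}\bV.
\]
For $Q\in\K(z)[\bU,\bV]$, set
\[
\Phi(Q):=Q\bigl(z,\bU,\Gamma(z)\bU\bigr),\qquad \pi(Q):=Q\bigl(z,p(z),\Gamma(z)p(z)\bigr).
\]
By \eqref{eq:Gamma}, $\Phi$ commutes with $\nabla$, and $\pi(\nabla Q)=\pi(Q)'$. If $Q$ is regular at $1$, we also set
\[
\ev(Q):=Q\Bigl(1,\ p(1),\ \sum_{i=1}^s(-1)^{i-1}X_i\,\mathbf e_1\wedge\cdots\wedge\widehat{\mathbf e_i}\wedge\cdots\wedge\mathbf e_s\Bigr)\in\K[\X],
\]
so that $\ev(Q)(\bx)=\pi(Q)(1)$.

Let $\fI\subset\K[z][\bU]$ be the ideal generated by the homogeneous relations among the coordinates of $p(z)$. The $\K[z]$-module $\K[z][\bU]_L/\fI_L$ is torsion-free, hence free. Let $\rho(L)$ be its rank. When $s=m$, the vector $\bU$ is a single homogenizing variable, $\fI=0$ and $\rho(L)=1$. This case suffices for Theorem~\ref{thm:full}.

Fix $b\in\OK[z]$ such that $b(0)=0$, $b(1)\neq0$, and $bA$ has entries in $\OK[z]$. The operator $\Theta:=b\nabla$ preserves $\fI$. It raises the degree in $z$ by at most a fixed integer $c_0\geq1$.

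Fix also homogeneous generators of $\fI$ with coefficients in $\OK[z]$, and a Gr\"obner basis of $\fp$ for a graded order, with coefficients in $\OK$. The letter $c$ denotes a positive constant that may change at each occurrence. It depends only on $A$, $f$, $s$ and these choices. The letter $C$ is used in the same way, but it may also depend on $D$.

The functions $h$ and $\rho$ are positive. For large arguments they are polynomials of degrees $r$ and $g$, respectively. For $\varphi\in\{h,\rho\}$, we therefore have $\varphi(x+1)/\varphi(x)\leq(1+\frac1{x+1})^c$ for all integers $x\geq0$, and so
\begin{equation}\label{eq:hilbert}
\varphi(y)\leq\Bigl(\frac{y+1}{x+1}\Bigr)^c\varphi(x)\qquad(0\leq x\leq y).
\end{equation}

\subsection{The vanishing conditions}\label{sec:conditions}

Let $N\geq1$ and $\lambda\geq2$ be integers, and let $L:=\lambda N$. Let $W$ be the free $\K[z]$-module generated by the monomials of degree $L$ in $(\bU,\bV)$ whose degree in $\bV$ is at most $N$. Its rank $\mu$ is at most $L^c$. For $T\geq0$, set
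\[
W_T:=\bigl\{Q\in W:\ \Phi(Q)\in\fI_L+z^T\K[[z]][\bU]_L\bigr\}.
\]
This submodule contains $z^TW$, and its codimension in $W$ over $\K$ is at most $\rho(L)T$. It is stable under $\Theta$, because $b(0)=0$.

Let $\cJ_0:=\K[[z]][\bU]_L/(z^T)$, with the basis $z^j\bU^\beta/j!$, $j<T$. For $T\geq2$ we take the following \emph{relation vectors}.
\begin{itemize}
\item[-] In $\cJ_0$: the classes of the elements $z^a\bU^\beta G/a!$ of $\fI_L$, where $a<T$ and $G$ is one of the fixed generators of $\fI$. They span the image of $\fI_L$.
\item[-] In $\cJ_1$: the vectors $(\X^\beta G)^{[l]}$, where $G$ belongs to the Gr\"obner basis of $\fp$ and $\deg\X^\beta G\leq N$.
\end{itemize}
They satisfy condition~(a) of Proposition~\ref{prop:criterion} with $B=T^c$ and $\omega=\rho(L)T$.

\begin{lem}\label{lem:sizes}
Let $w$ be one of the monomials that generate $W$, and let $a\geq0$.
\begin{itemize}
\item[\rm (a)] For $l\leq k$, the polynomial $\Theta^l(z^aw)$ has coefficients in $\OK$, and
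\[
\|\Theta^l(z^aw)\|\leq\bigl(c(a+k+L)\bigr)^k.
\]
\item[\rm (b)] Write $\Phi(z^aw/a!)=\sum_jF_j(\bU)z^j/j!$. Then $\|F_j\|\leq c^N(cN)^j$. For each $T\geq N$, there is a positive integer $q\leq(2N)^{cT}$, independent of $a$ and $w$, such that $qF_j\in\OK[\bU]$ for $j<T$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\|\Theta(z^aw)\|\leq c(a+L)$ and $\deg_z\Theta(z^aw)\leq a+c_0$. Iterating gives~(a).

The polynomial $\Phi(w)$ is a sum of at most $m^N$ terms $\pm\bU^\beta f_{i_1}\cdots f_{i_e}$ with $e\leq N$. The $j$-th derivative of $(z^a/a!)f_{i_1}\cdots f_{i_e}$ at $0$ is a sum of at most $(N+1)^j$ products
\[
f_{i_1}^{(j_1)}(0)\cdots f_{i_e}^{(j_e)}(0),\qquad j_1+\cdots+j_e\leq j.
\]
This gives the bound for $\|F_j\|$. Let $q_x\leq c^{x+1}$ be a common denominator of all $f_i^{(j)}(0)$ with $j\leq x$. If $j<T$, the $i$-th largest of $j_1,\ldots,j_e$ is at most $T/i$. We may thus take $q:=\prod_{i=1}^Nq_{\lfloor T/i\rfloor}\leq c^{N+T(1+\log N)}$.
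\end{proof}

\subsection{The multiplicity estimate}\label{sec:mult}

The next result provides condition~(d) of Proposition~\ref{prop:criterion}. It is essential that $R$ does not depend on $T$.

\begin{prop}\label{prop:mult}
There is a polynomial $R\in\OK[\X]_{\leq N}$, with $R(\bx)\neq0$ and $\log\|R\|\leq L^c$, that has the following property. For all integers $T\geq L^c$ and $0\leq l<k$, there is $Q\in W_T$ such that
\[
\deg_zQ\leq\Bigl(1+\frac c\lambda\Bigr)\frac{T}{h(N)}+k
\qquad\text{and}\qquad
\bigl(\ev(\Theta^iQ)\bigr)_{0\leq i<k}=R^{[l]}.
\]
If $s=m$, one can take $R=1$.
\end{prop}

\subsubsection{Reduced bases}\label{sec:reduced}

Every submodule of $W$ has a \emph{reduced} basis $Q_1,\ldots,Q_u$, that is, a basis whose leading coefficients with respect to $z$ are linearly independent over $\K$. Indeed, any basis that minimizes the sum of the degrees in $z$ is reduced. We order it so that the degrees satisfy $e_1\leq\cdots\leq e_u$. Then
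\begin{equation}\label{eq:reduced}
\deg_z\sum_i y_iQ_i=\max_i(\deg y_i+e_i)\qquad(y_i\in\K[z]),
\end{equation}
and $e_1+\cdots+e_u=\deg_z(Q_1\wedge\cdots\wedge Q_u)$.

Call $j$ a \emph{gap} if $j\in\{0,u\}$ or if $e_{j+1}>e_j+c_0$. Suppose that the submodule is stable under $\Theta$ and that $j$ is a gap. Then \eqref{eq:reduced} shows that $Q_1,\ldots,Q_j$ span a $\nabla$-stable $\K(z)$-vector space.

For a $\K(z)$-subspace $\cU$ of $\K(z)W$, let $\delta_T(\cU)$ be the sum of the degrees in a reduced basis of $\cU\cap W_T$. Comparing exterior products gives
\begin{equation}\label{eq:index}
\delta_T(\cU)=\delta_0(\cU)+\dim_\K(\cU\cap W)/(\cU\cap W_T).
\end{equation}

\begin{lem}\label{lem:linear}
There is a positive integer $\Lambda\leq L^c$ with the following property. For every $\nabla$-stable subspace $\cU$ of $\K(z)W$ and every $T\geq0$,
\[
|\delta_T(\cU)-\varrho(\cU)T|\leq\Lambda,
\]
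where $\varrho(\cU)$ is the rank over $\K((z))$ of $\Phi(\cU)$ modulo $\K((z))\fI_L$.
\end{lem}

\begin{proof}
We first bound $\delta_0(\cU)$. Let $\Omega$ be the exterior product of a basis of $\cU\cap W$. Its coordinates are coprime polynomials, and $\nabla\Omega=\chi\Omega$ for some $\chi\in\K(z)$. Appendix~\ref{app} attaches to $\cU$ a residue at each point of $\mathbb P^1(\C)$. At a finite point this is the residue of $\chi\,dz$, and it vanishes unless the point is a pole of $A$. At infinity, $\Omega$ has to be replaced by $z^{-\delta_0(\cU)}\Omega$, which adds $\delta_0(\cU)$ to the residue of $\chi\,dz$. The residues of $\cU$ therefore add up to $\delta_0(\cU)$. Lemma~\ref{lem:res} gives $\delta_0(\cU)\leq cL\mu$.

Now consider the free $\K[[z]]$-module $\mathcal A:=\K[[z]][\bU]_L/\K[[z]]\fI_L$. The image of $\cU\cap W$ generates a submodule of rank $\varrho(\cU)$. Let $z^{o_1},\ldots,z^{o_{\varrho(\cU)}}$ be its elementary divisors. The last term of \eqref{eq:index} equals $\sum_i\max\{T-o_i,0\}$, so it remains to bound $\sum_io_i$.

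Extend $\Phi$ linearly over $\K((z))$, and consider the $\nabla$-stable spaces
\begin{gather*}
\cU_1:=\K((z))\,\cU,\qquad \mathcal I_0:=\K((z))\fI_L,\\
\cU_0:=\cU_1\cap\Phi^{-1}(\mathcal I_0),\qquad \mathcal I_1:=\mathcal I_0+\Phi(\cU_1).
\end{gather*}
In each of them, take the lattice of elements with coefficients in $\K[[z]]$. The map $\Phi$ induces an isomorphism $\cU_1/\cU_0\to\mathcal I_1/\mathcal I_0$ that commutes with $\nabla$. Let $y$ be its determinant in bases of the quotient lattices. The second of these lattices is saturated in $\mathcal A$, so $\val y=\sum_io_i$. Moreover, $y'/y$ is the difference of the traces of the matrices of $\nabla$ on the two quotients. Taking residues at $0$, we get
\[
\sum_io_i=\res\cU_1-\res\cU_0-\res\mathcal I_1+\res\mathcal I_0.
\]
By Lemma~\ref{lem:res}, this is at most $L^c$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:mult}}

We select a stable subspace $\cU$ at a small order of vanishing $T_0$, and show that it serves for all larger orders. Set
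\[
\mu_0:=\rho(L-N)h(N),\qquad T_0:=\lambda\mu(2c_0\mu+4\Lambda)\leq L^c.
\]

\smallskip\noindent\emph{Step 1. The $\K(z)$-linear map $\pi$ has rank at least $\mu_0$ on $\K(z)W$.}

Up to sign, each monomial of degree at most $N$ in $\X$ is the image under $\ev$ of a monomial of degree $N$ in $(\bU,\bV)$. So there are $h(N)$ monomials $w_i$ of degree $N$ for which the numbers $\pi(w_i)(1)$ are linearly independent over $\K$. The series $\pi(w_i)$ are then linearly independent over $\K((z-1))$: a relation could be normalized by a power of $z-1$ and evaluated at $1$. Multiply them by $\rho(L-N)$ monomials of degree $L-N$ in $p(z)$ that are linearly independent over $\K(z)$. These monomials lie in $\K[[z-1]]$, so the $\mu_0$ products are linearly independent over $\K(z)$. In particular, $h(N)\leq\mu_0\leq\mu$.

\smallskip\noindent\emph{Step 2. Choice of $\cU$ and $R$.}

Let $Q_1,\ldots,Q_\mu$ be a reduced basis of $W_{T_0}$, with degrees $e_i$. By \eqref{eq:index}, $\sum_i e_i\leq\rho(L)T_0$, whence $e_{\mu-\mu_0+1}\leq\rho(L)T_0/\mu_0$. Let $u$ be the first gap with $u>\mu-\mu_0$. Then
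\begin{equation}\label{eq:eu}
e_u\leq\frac{\rho(L)T_0}{\mu_0}+c_0\mu,
\end{equation}
and $Q_1,\ldots,Q_u$ span a $\nabla$-stable space $\cU$ of codimension less than $\mu_0$.

By Step~1, $\pi$ does not vanish on $\cU\cap W$. Applying a suitable power of $\nabla$, we find $Q\in\cU$, regular at $1$, with $\pi(Q)(1)\neq0$. Since $z^{T_0}W\subset W_{T_0}$, this element is a combination of $Q_1,\ldots,Q_u$ with coefficients regular at $1$. Hence $Q\mapsto\ev(Q)(\bx)$ does not vanish identically on
\[
S:=\{Q\in W_{T_0}:\ \deg_zQ\leq e_u\}.
\]
By \eqref{eq:reduced}, we have $S\subset\cU$.

An element $Q\in W$ of degree at most $e_u$ lies in $S$ if and only if $\Phi(Q)$ is a combination of relation vectors modulo $z^{T_0}$. This is a linear system in the coefficients of $Q$ and of the combination. It has at most $L^c$ unknowns. By Lemma~\ref{lem:sizes}(b), it can be written with coefficients in $\OK$ of house at most $\exp(L^c)$. By Cramer's rule, $S$ is spanned by elements with coefficients in $\OK$ and height at most $\exp(L^c)$. For one of them, say $Q^*$, the polynomial $R:=\ev(Q^*)$ does not vanish at $\bx$.

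Suppose that $s=m$. Then $\rho(L)=1$, and $\varrho(\cU)=1$ because $\pi(\cU)\neq0$. Thus
\[
T_0-\Lambda\leq e_1+\cdots+e_u\leq e_1+\cdots+e_\mu\leq T_0.
\]
If $u<\mu$, this gives $e_{u+1}\leq\Lambda$, and then $T_0-\Lambda\leq\mu\Lambda$, which is false. So $\cU=\K(z)W$. In this case we take instead $Q^*:=\bU^L$ and $R=\ev(Q^*)=1$.

\smallskip\noindent\emph{Step 3. The degrees at an order $T\geq T_0$.}

Let $\widetilde Q_1,\ldots,\widetilde Q_u$ be a reduced basis of $\cU\cap W_T$, with degrees $\tilde e_i$. Let $v$ be its last gap with $v<u$, and let $\cU'$ be the $\nabla$-stable space spanned by $\widetilde Q_1,\ldots,\widetilde Q_v$. Put $\sigma:=\varrho(\cU)-\varrho(\cU')$. By Lemma~\ref{lem:linear},
\[
(u-v)(\tilde e_u-c_0\mu)\leq\delta_T(\cU)-\delta_T(\cU')\leq\sigma T+2\Lambda.
\]
On the other hand, a basis of $\cU'\cap W_{T_0}$ can be completed to a $\K(z)$-basis of $\cU$ by $u-v$ of the elements $Q_1,\ldots,Q_u$. The exterior product of the resulting family is a polynomial multiple of $Q_1\wedge\cdots\wedge Q_u$. Therefore
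\[
\sigma T_0-2\Lambda\leq\delta_{T_0}(\cU)-\delta_{T_0}(\cU')\leq(u-v)e_u.
\]
We eliminate $\sigma$, and then use \eqref{eq:eu}, the definition of $T_0$, and \eqref{eq:hilbert}. This gives
\begin{equation}\label{eq:etilde}
\tilde e_u\leq\frac T{T_0}(e_u+c_0\mu+4\Lambda)
\leq T\Bigl(\frac{\rho(L)}{\mu_0}+\frac1{\lambda\mu}\Bigr)
\leq\Bigl(1+\frac c\lambda\Bigr)\frac T{h(N)}.
\end{equation}

\smallskip\noindent\emph{Step 4. Interpolation at $1$.}

Over the local ring of $\K[z]$ at $1$, the $\widetilde Q_i$ form a basis of the module of elements of $\cU$ that are regular at $1$. This module is $\nabla$-stable and contains $Q^*$. By Cauchy's theorem, there is an element $Z=\sum_iy_i\widetilde Q_i$, with $y_i\in\K[[z-1]]$, such that $\nabla Z=0$ and $Z$ agrees with $Q^*$ at $z=1$.

Since $b(1)\neq0$, there is a series $y\in\K[[z-1]]$ such that $(b\frac d{dz})^iy$ takes the value $1$ at $z=1$ for $i=l$, and the value $0$ for the other $i<k$. Obtain $Q$ from $yZ$ by truncating each $yy_i$ modulo $(z-1)^k$. Then $Q\in W_T$ and $\deg_zQ\leq\tilde e_u+k$. For $i<k$, the elements $\Theta^iQ$ and $\Theta^i(yZ)=\bigl((b\frac d{dz})^iy\bigr)Z$ agree at $z=1$. Together with \eqref{eq:etilde}, this proves the proposition. \qed

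\subsection{The main inequality}

Let $P$, $N$, $\eta$ and $\kappa$ be as in Section~\ref{sec:criterion}, and let $R$ be given by Proposition~\ref{prop:mult}. We abbreviate
\[
h:=h(N),\qquad\rho:=\rho(L),\qquad\Xi:=\max\Bigl\{0,\ \log\frac{\|R\|}{|R(\bx)|}\Bigr\}.
\]

\begin{prop}\label{prop:main}
There is a constant $c_1\geq1$ with the following property. If
\[
\vartheta:=1-\frac{D\kappa}h-\frac{c_1}\lambda>0,
\]
then
\[
\log\frac H{|P(\bx)|}\leq\Bigl(1+\frac1\lambda\Bigr)\frac{D\eta}\vartheta\log H+\exp\bigl(cD\lambda^2\rho h\log(2N)\bigr)+8\lambda^2\Xi^2.
\]
\end{prop}

\begin{proof}
Let $k$ be a positive integer such that $T:=\lambda hk\geq L^c$, with $c$ large enough. The elements $Q$ provided by Proposition~\ref{prop:mult} have degree at most $n$, for an integer $n\leq(\lambda+c)k$. We apply Proposition~\ref{prop:criterion} with the relation vectors of Section~\ref{sec:conditions} and the Pad\'e vectors
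\[
\Bigl(q\,\Phi(Q)\bmod z^T\ ;\ \bigl(n!\,\ev(\Theta^lQ)\bigr)_{0\leq l<k}\Bigr),\qquad Q=\frac{z^aw}{a!}.
\]
Here $0\leq a\leq n$, the monomial $w$ runs over the generators of $W$, and $q$ is given by Lemma~\ref{lem:sizes}. That lemma yields condition~(b) with
\[
B_0=(2N)^{cT},\qquad B_1=(cT)^{n+k}.
\]
Proposition~\ref{prop:mult} yields condition~(d).

We now check condition~(c). For a series $F$, write $F=F_{<T}+F_{\geq T}$ according to the powers of $z$, and set
\[
\phi_l(F):=\frac{n!}q\,(\Theta^lF_{<T})(1,p(1)).
\]
Since $\ev(\Theta^lQ)(\bx)=(\Theta^l\Phi(Q))(1,p(1))$, the value of $\psi_l$ at a Pad\'e vector is
\[
n!\,(\Theta^lF_{\geq T})(1,p(1)),\qquad\text{where }F=\Phi(Q).
\]
If a relation vector comes from $F=z^a\bU^\beta G/a!\in\fI_L$, then $(\Theta^lF)(1,p(1))=0$. The value of $\psi_l$ at this vector is thus given by the same expression, divided by $q$. In both cases, $F=\sum_j F_jz^j/j!$ with $\|F_j\|\leq(cN)^j$ for $j\geq T$. By Lemma~\ref{lem:sizes}(a) and \eqref{eq:tail}, these values of $\psi_l$ have modulus at most
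\[
n!\sum_{j\geq T}\frac{(cN)^jj^k}{j!}\leq B_1\Bigl(\frac{cN}T\Bigr)^T.
\]
Finally, $\psi_l$ vanishes at the relation vectors in $\cJ_1$. So condition~(c) holds with $\varepsilon=(cN/T)^T$.

We have $\omega/k=\lambda\rho h$. Since $\nu\leq L^cT$, we also have $\frac\nu k\log(\nu B)\leq L^c\log T\leq T$. The assumption $\vartheta>0$ implies $D\kappa\leq h$, and so
\[
D\kappa(n+k)\leq\Bigl(\frac{D\kappa}h+\frac c\lambda\Bigr)T.
\]
Proposition~\ref{prop:criterion} therefore gives
\begin{multline*}
\min\Bigl\{T\log T,\ \log\frac H{|P(\bx)|}\Bigr\}\\
\leq D\eta\log H+\Bigl(\frac{D\kappa}h+\frac c\lambda\Bigr)T\log T+cD\lambda\rho h\,T\log(2N)+\Xi.
\end{multline*}

Set
\[
T_1:=\exp\bigl(c_2D\lambda^2\rho h\log(2N)\bigr)+\lambda\Xi.
\]
Then $T_1\geq L^{c_2}$. We choose the constant $c_2\geq1$ so large that the above applies whenever $T\geq T_1$, and that $T_1\geq8\lambda^2h$. For $T\geq T_1$, the last two terms of the preceding inequality add up to at most $(c/\lambda)T\log T$. Hence, for a suitable constant $c_1$,
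\begin{equation}\label{eq:min}
\min\Bigl\{T\log T,\ \log\frac H{|P(\bx)|}\Bigr\}\leq D\eta\log H+(1-\vartheta)T\log T.
\end{equation}

Let $T$ be the least multiple of $\lambda h$ such that $T\geq T_1$ and $\vartheta T\log T>D\eta\log H$. Then \eqref{eq:min} forces $\log(H/|P(\bx)|)\leq T\log T$. Put $T':=T-\lambda h$. If $T'<T_1$, then $T\log T\leq4T_1^2$. Otherwise $T/T'\leq1+1/(8\lambda)$, and the minimality of $T$ gives
\[
T\log T\leq\Bigl(1+\frac1\lambda\Bigr)T'\log T'\leq\Bigl(1+\frac1\lambda\Bigr)\frac{D\eta}\vartheta\log H.
\]
The result follows in both cases.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorems~\ref{thm:full} and~\ref{thm:sub}]
Let $P\in\OK[\X]$ have degree at most $d$ and height at most $H$, with $P(\bx)\neq0$. Take $N=c_3Dd$, where $c_3$ is a large integer constant. Then \eqref{eq:hilbert} gives $\kappa\leq h(N)/(4D)$. With $\lambda=\lceil4c_1\rceil$ we have $\vartheta\geq1/2$. Since $h(N)\leq cN^r$ and $\rho(L)\leq cL^g$, Proposition~\ref{prop:main} yields
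\begin{equation}\label{eq:general}
\log\frac H{|P(\bx)|}\leq cD^{r+1}d^r\log H+\exp\bigl(cD(Dd)^{r+g}\log(2Dd)\bigr)+c\,\Xi^2.
\end{equation}
If $s=m$, then $r=t$, $g=0$ and $\Xi=0$. This proves Theorem~\ref{thm:full}, even for polynomials with coefficients in $\OK$.

Now let $s$ be arbitrary. For any $N$ and $\lambda$, we apply the case just proved to $R$, viewed as a polynomial in $m$ variables. Since $\log\|R\|\leq(\lambda N)^c$, we obtain
\begin{equation}\label{eq:Xi}
\Xi\leq\lambda^C\exp\bigl(CN^t\log(2N)\bigr).
\end{equation}
Inserting this in \eqref{eq:general} proves Theorem~\ref{thm:sub}(a).

For~(b), take $\K=\Q$, so that $\vartheta=\eta/h(N)-c_1/\lambda$. Let $0<\epsilon_0<1/2$ and $N:=d+\lfloor\epsilon_0d\rfloor$. By \eqref{eq:hilbert},
\[
h(N)\leq(1+\epsilon_0)^ch(d)\qquad\text{and}\qquad h(N)\leq(1+1/\epsilon_0)^c\,\eta.
\]
We can thus choose $\lambda\geq1/\epsilon_0$, independent of $d$, such that $\vartheta\geq(1-\epsilon_0)\eta/h(N)$. The coefficient of $\log H$ in Proposition~\ref{prop:main} is then at most
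\[
\frac{(1+\epsilon_0)^{c+1}}{1-\epsilon_0}\,h(d).
\]
This is at most $(1+\epsilon)h(d)$ if $\epsilon_0$ is small enough. By \eqref{eq:Xi}, the other two terms add up to at most $\exp(C_\epsilon d^\tau\log(d+1))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:values}]
(a) Write each number as the value of an $E$-function at $1$. By a theorem of Andr\'e~\cite{An00} (see also \cite[Thm.~4.1]{AF26}), each of these functions satisfies a differential equation with no singularity outside $\{0,\infty\}$. Apply Theorem~\ref{thm:sub}(a) to the direct sum of the companion systems, with the coordinates suitably ordered.

(b) Let $\alpha$ be algebraic with $f(\alpha)$ transcendental, so that $\alpha\neq0$. The functions $f,\ldots,f^{(m-1)}$ are linearly independent over $\Qb(z)$. By Beukers' desingularization theorem~\cite[Thm.~1.5]{Be06}, they are $\Qb[z]$-linear combinations of $m$ $E$-functions that satisfy a system with coefficients in $\Qb[z,1/z]$. After a constant change of basis, the first of these functions takes the value $f(\alpha)$ at $\alpha$. Theorem~\ref{thm:sub}(a) applies with $s=r=1$, $g\leq m-1$ and $t\leq m$.
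\end{proof}

\subsubsection{Remark on the degree of the field}

Let $s=m$, and assume that $\fp$ generates the ideal of relations of $\bx$ over $\Qb$. This holds once $\K$ is large enough. Enlarging $\K$ further then leaves the constants $c$ unchanged. By \eqref{eq:general}, every $P\in\OK[\X]$ of degree at most $d$ and height at most $H$ with $P(\bx)\neq0$ satisfies
\[
\log|P(\bx)|\geq-cD^{t+1}d^t\log H-\exp\bigl(cD^{t+1}d^t\log(2Dd)\bigr),
\]
with $c$ independent of $D$. The bound stated in \cite{AF26} has the same first term, with $D^{2t}d^{2t}$ in place of $D^{t+1}d^t$ in the second.

\section{The case of the exponential function}\label{sec:exp}

We now prove Theorem~\ref{thm:LW}. The number $k$ of derivatives at $1$ will exceed the degree in $z$, so the multiplicity estimate must take $P$ into account.

\subsection{Notation}

Let $\K:=\Q(\alpha_1,\ldots,\alpha_t)$, of degree $D$, and let $\bx:=(e^{\alpha_1},\ldots,e^{\alpha_t})$. We use the notation of Section~\ref{sec:criterion}, with $P\neq0$. By the Lindemann--Weierstrass theorem, $\fp=0$, so $h:=h(N)=\binom{N+t}t$. In this section, the constants $C$ depend only on $\alpha_1,\ldots,\alpha_t$.

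Put $\sigma:=24D$. Let $N$ be a multiple of $d$, with $N/d$ a constant so large that
\[
\kappa\leq\frac h{2\sigma}\qquad\text{and}\qquad h\geq4\sigma^2.
\]
Let $x:=\lfloor\sqrt h\rfloor$. Given an integer $k\geq2\sigma h$, set
\[
T:=xk,\qquad n:=\lfloor3k/\sigma\rfloor.
\]
Finally, put $W:=\K[z][\X]_{\leq N}$, $\mathcal P:=P\,\K[\X]_{\leq N-d}$, and
\[
\nabla:=\frac\partial{\partial z}+\sum_{i=1}^t\alpha_iX_i\frac\partial{\partial X_i},\qquad
\Phi(Q):=Q(z,e^{\alpha_1z},\ldots,e^{\alpha_tz}).
\]

\subsection{The multiplicity estimate}

\begin{lem}\label{lem:multexp}
There is a monomial $R\in\K[\X]_{\leq N}$ with the following property. For each $l<k$, there is $Q\in W$ such that $\deg_zQ\leq n$, $\val\Phi(Q)\geq T$, and
\[
\bigl((\nabla^iQ)(1,\X)\bigr)_{0\leq i<k}\equiv R^{[l]}\pmod{\mathcal P^k}.
\]
\end{lem}

\begin{proof}
For a set $\cB$ of monomials of degree at most $N$, let $\rk\cB$ be the dimension of its span modulo $\mathcal P$. Choose $\cB$ so that $|\cB|-\sigma\rk\cB$ is maximal. Comparing it with the set of all monomials, and with its own subsets, we get
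\begin{equation}\label{eq:B}
|\cB|\geq h-\sigma\kappa\geq\frac h2,\qquad
\rk\cB-\rk\cB'\leq\frac{|\cB|-|\cB'|}\sigma\quad(\cB'\subset\cB).
\end{equation}

Let $\mathcal E$ be the set of $Q\in W$ such that $\val\Phi(Q)\geq T$ and $(\nabla^iQ)(1,\X)\in\mathcal P$ for all $i<k$. By Leibniz' rule, it is a $\K[z]$-module that is stable under $z(z-1)\nabla$. This operator raises the degree in $z$ by at most $2$.

For a non-empty set $\cB'\subset\cB$, consider the map
\[
\K[z]\cB'\longrightarrow\K[[z]]/(z^T)\oplus(\K\cB')^k,\qquad
Q\longmapsto\Bigl(\Phi(Q);\ \bigl((\nabla^iQ)(1,\X)\bigr)_{i<k}\Bigr).
\]
Its first component is onto, because $\Phi$ sends a monomial to a unit of $\K[[z]]$. Its second component is onto, because it is triangular in the Taylor coefficients of $Q$ at $1$. By the Chinese remainder theorem, the map itself is onto. Hence the degrees in a reduced basis of $\mathcal E\cap\K[z]\cB'$ add up to $T+k\rk\cB'$.

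Let $e_1\leq\cdots\leq e_u$ be these degrees for $\cB$, so that $u=|\cB|$. Let $v<u$ be the last gap before $u$, in the sense of Section~\ref{sec:reduced} with $c_0=2$. The first $v$ basis elements span a $\nabla$-stable subspace of $\K(z)\cB$. Since $\alpha_1,\ldots,\alpha_t$ are linearly independent over $\Q$, the lines $\K(z)\X^\beta$ are pairwise non-isomorphic simple differential modules. This subspace is therefore $\K(z)\cB'$ for some $\cB'\subset\cB$ with $v$ elements.

It follows that $e_{v+1}+\cdots+e_u$ equals $k(\rk\cB-\rk\cB')$ if $v>0$, and $T+k\rk\cB$ if $v=0$. Each term of this sum is at least $e_u-2h$. By \eqref{eq:B},
\[
e_u\leq2h+\frac k\sigma+\frac{2T}h\leq\frac{3k}\sigma.
\]
The leading coefficients of the reduced basis span $\K\cB$. So every element of $\K[z]\cB$ is congruent modulo $\mathcal E$ to one of degree less than $e_u\leq n$. In view of the surjectivity above, any $R\in\cB$ has the required property.
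\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:LW}}

Consider the elements
\[
Q=\frac{(z-1)^a}{a!}\X^\beta\qquad(0\leq a\leq n,\ |\beta|\leq N).
\]
With $\gamma:=\sum_i\beta_i\alpha_i$ and $F:=\Phi(Q)$, we have
\[
(\nabla^lQ)(1,\X)=\binom la\gamma^{l-a}\X^\beta,\qquad
F^{(j)}(0)=\sum_{i\leq\min\{a,j\}}\binom ji\frac{(-1)^{a-i}}{(a-i)!}\gamma^{j-i},
\]
where the first expression is zero for $l<a$. The house of $F^{(j)}(0)$ is at most $(CN)^j$.

Let $q$ be a common denominator of the $\alpha_i$. We apply Proposition~\ref{prop:criterion} with $\cJ_0=\K^T$, no relation vectors, and the Pad\'e vectors
\[
\Bigl(\bigl(n!\,q^TF^{(j)}(0)\bigr)_{j<T}\ ;\ \bigl(q^k(\nabla^lQ)(1,\X)\bigr)_{l<k}\Bigr).
\]
Conditions (a) and (b) hold with
\[
B=1,\qquad\omega=T,\qquad B_0=n!\,(CN)^T,\qquad B_1=(CN)^k.
\]
Condition~(d) is Lemma~\ref{lem:multexp}. Since $R$ is a monomial, $\log(\|R\|/|R(\bx)|)\leq CN$.

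For condition~(c), set
\[
\phi_l(y_0,\ldots,y_{T-1}):=\frac{q^k}{n!\,q^T}\sum_{l\leq j<T}\frac{y_j}{(j-l)!}.
\]
Since $(\nabla^lQ)(1,\bx)=F^{(l)}(1)$, the value of $\psi_l$ at a Pad\'e vector is
\[
q^k\sum_{j\geq T}\frac{F^{(j)}(0)}{(j-l)!}.
\]
By \eqref{eq:tail}, we may take $\varepsilon=(CN)^TT^{k-T}$ as soon as $T\geq CN$.

Our choice of parameters gives
\[
k\leq\frac T4,\qquad D(x+1)n\leq\frac T4,\qquad \kappa k\leq hk\leq4xT,\qquad\frac\nu k\log\nu\leq2hk.
\]
Proposition~\ref{prop:criterion} thus yields
\[
\min\Bigl\{\frac34T\log T,\ \log\frac H{|P(\bx)|}\Bigr\}\leq Dh\log H+\frac14T\log T+C\sqrt h\,T\log(2N).
\]
Let $T_1:=\exp(C_1\sqrt h\log(2N))$, where $C_1$ is a large constant. Every multiple $T\geq T_1$ of $x$ meets the conditions $k\geq2\sigma h$ and $T\geq CN$, and makes the last term at most $\frac14T\log T$. Take the least such $T$ with $T\log T>4Dh\log H$. The right-hand side is then smaller than $\frac34T\log T$. Using the minimality of $T$, we conclude that
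\[
\log\frac H{|P(\bx)|}\leq T\log T\leq16Dh\log H+4T_1^2.
\]
Since $N\leq Cd$ and $h\leq Cd^t$, this is a measure of type $(t,t/2)$. \qed

\appendix
\renewcommand{\thesection}{\Roman{section}}

\section{Residues of stable subspaces}\label{app}

Let $\Y$ be a vector of indeterminates. Let $\nabla$ be a derivation of $\C((x))[\Y]$ that extends $d/dx$ and satisfies $\nabla\Y=M\Y$, for a matrix $M$ with entries in $\C((x))$. Let $\cU$ be a $\nabla$-stable subspace of $\C((x))[\Y]_L$, of dimension $u$.

Let $\Omega$ be the exterior product of a $\C[[x]]$-basis of $\cU\cap\C[[x]][\Y]$. Equivalently, $\Omega$ is a generator of $\bigwedge^u\cU$ whose coordinates, in the basis formed from the monomials, have least valuation $0$. We have $\nabla\Omega=\chi\Omega$ for some $\chi\in\C((x))$, and we define $\res\cU$ to be the residue of $\chi$. Since $\Omega$ is unique up to a unit of $\C[[x]]$, this number is well defined. A subspace defined over a subfield of $\C((x))$ is given the residue of its extension of scalars.

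\begin{lem}\label{lem:res}
We have $|\res\cU|\leq cLu$, where $c$ depends only on $M$.
\end{lem}

\begin{proof}
We use the Hukuhara--Turrittin theorem \cite[Thm.~3.1]{vdPS}. It provides an integer $e\geq1$ and an invertible matrix $F$ over $\C((x^{1/e}))$ such that $\bZ:=F\Y$ satisfies
\[
x\nabla\bZ=(E+J)\bZ.
\]
Here $E$ is diagonal with entries in $x^{-1/e}\C[x^{-1/e}]$, and $J$ is constant and commutes with $E$.

Consider the basis formed by the exterior products of $u$ monomials of degree $L$ in $\bZ$. In this basis, $x\nabla$ acts as $x\frac d{dx}+\widetilde E+\widetilde J$, where $\widetilde E$ and $\widetilde J$ have the same properties as $E$ and $J$. Each eigenvalue of $\widetilde J$ is a sum of $Lu$ eigenvalues of $J$.

Let $y$ be the coordinate vector of $\Omega$ in this basis. The entries of the change of basis and of its inverse are forms of degree $Lu$ in the entries of $F$ and $F^{-1}$. Hence $|\val y|\leq cLu$.

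The eigenspaces of $\widetilde E$ are coordinate subspaces, and they are stable under $\widetilde J$. Choose one of them in which the component $y_0$ of $y$ satisfies $\val y_0=\val y$, and let $\phi$ be the corresponding eigenvalue. Then
\[
xy_0'+\widetilde Jy_0=(x\chi-\phi)y_0.
\]
The left-hand side has valuation at least $\val y_0$, so $x\chi-\phi$ has no pole. Its constant term is $\res\cU$. Comparing the terms of lowest order shows that $\res\cU-\val y$ is an eigenvalue of $\widetilde J$, and the bound follows.
\end{proof}

\end{document}
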